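# A short proof of local well-posedness for quasilinear parabolic equations in weighted $L_p$-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, at full strength, of the Köhne–Prüss–Wilke theorem on existence, uniqueness and Lipschitz dependence for $\dot u+A(u)u=F(u)$ in time-weighted $L_p$-spaces. The proof starts from the definition of unweighted maximal regularity and uses no semigroups. The weighted linear theory, which the original proof quotes, is obtained by applying the unweighted estimate to $\int_0^t u$ and to $t^{1-\mu}u$. The nonlinear problem is then solved by one Lipschitz estimate on one fixed ball.

## 1. Introduction

### 1.1 The theorem

Let $X_1\hookrightarrow X_0$ be densely embedded Banach spaces with norms $|\cdot|_1$ and $|\cdot|_0$. Fix $1<p<\infty$ and $1/p<\mu\le1$. Write $L_{p,\mu}$ for the space of functions $f$ with $t^{1-\mu}f\in L_p$. For $0<T\le\infty$ put
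$$
E_\mu(T)=H^1_{p,\mu}(0,T;X_0)\cap L_{p,\mu}(0,T;X_1),
$$
$$
\|u\|_{E_\mu(T)}=\|t^{1-\mu}\dot u\|_{L_p(0,T;X_0)}+\|t^{1-\mu}u\|_{L_p(0,T;X_1)}.
$$
These are Banach spaces, and $E_1(T)$ is the unweighted one. Let $X_{\gamma,\mu}=(X_0,X_1)_{\mu-1/p,p}$ be the real interpolation space, with norm $|\cdot|_\gamma$.

An operator $A_0\in\mathcal B(X_1,X_0)$ has *maximal $L_p$-regularity* if, for every $f\in L_p(\mathbb R_+;X_0)$, there is exactly one $u\in E_1(\infty)$ with $\dot u+A_0u=f$ and $u(0)=0$.

Let $V\subset X_{\gamma,\mu}$ be open, and let
$$
(A,F):V\to\mathcal B(X_1,X_0)\times X_0
$$
be locally Lipschitz. A *solution on $[0,T]$* of
$$
\dot u+A(u)u=F(u),\qquad u(0)=x, \tag{1}
$$
is a function $u\in E_\mu(T)\cap C([0,T];V)$ that has initial value $x$ and satisfies the equation almost everywhere.

**Theorem 1** (Köhne–Prüss–Wilke [7, Theorem 2.1]). *Let $u_0\in V$, and suppose that $A(u_0)$ has maximal $L_p$-regularity. Then there are $T,\varepsilon,c>0$ with the following properties. The closed ball $\bar B(u_0,\varepsilon)$ of $X_{\gamma,\mu}$ lies in $V$. For every $x$ in this ball, (1) has exactly one solution $u(\cdot,x)$ on $[0,T]$. Moreover,*
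$$
\|u(\cdot,x)-u(\cdot,y)\|_{E_\mu(T)}\le c\,|x-y|_\gamma
\qquad\text{for all }x,y\in\bar B(u_0,\varepsilon).
$$

### 1.2 Previous results and proofs

The case $\mu=1$ is due to Clément and Li [5] and Prüss [9]. Amann [2] developed a general unweighted theory. The weighted theorem was proved in [7]. It was extended to singular lower-order terms by LeCrone, Prüss and Wilke [8], and later to critical ones; see Prüss, Simonett and Wilke [12]. Textbook accounts are [11, Theorem 5.1.1] and [6, Chapter 18].

The simplest proof of Theorem 1 known to me is that of [7], to which the survey [15] also refers. It is written out with further details in [8], and it has two layers.

The linear layer is quoted from Prüss and Simonett [10, Theorems 2.4 and 3.2]: unweighted maximal regularity implies weighted maximal regularity, with initial values in $X_{\gamma,\mu}$. Its proof uses the theorem that maximal regularity implies generation of an analytic semigroup. It then splits the variation of constants formula and estimates the resulting integral operators. The weighted results of Auscher and Axelsson [3] and of Chill and Król [4] also work with the kernel $A_0e^{-tA_0}$.

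The nonlinear layer is a contraction argument on sets that depend on $T$ and $x$ and are centred at $e^{-tA(u_0)}u_0$. The constant of the embedding $E_\mu(T)\hookrightarrow C([0,T];X_{\gamma,\mu})$ blows up as $T\to0$. One therefore repeatedly subtracts solutions of the homogeneous linear equation, and uses extension operators for functions with zero trace whose norms are independent of $T$. Separate estimates show that the functions take values in $V$, that the map preserves the set, and that it contracts.

### 1.3 What is new

The contribution is a proof that simplifies both layers.

1. **Weighted maximal regularity is derived directly from the definition.** We apply the unweighted estimate twice and Hardy's inequality once. This removes the generation theorem, the variation of constants formula and all kernel estimates. I have not seen this derivation elsewhere.

2. **The nonlinear problem becomes a small-data problem in a fixed space.** We subtract a constant $z\in X_1$ close to $u_0$ and work on the whole half-line. The time $T$ enters only through a factor $\mathbf 1_{(0,T)}$ in front of the nonlinearity. This removes the reference solutions, the trace constraints and the need to control constants as $T\to0$.

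3. **One inequality, (9) below, gives all three conclusions.** It yields explicit values of $\varepsilon$, $T$ and $c$. It also yields uniqueness in the whole solution class, whereas the contraction arguments as written in [7, 8] give uniqueness within the fixed-point set.

Several ingredients are known. Freezing the coefficients and contracting is the method of [5]. The use of Hardy's inequality and the idea of commuting with the weight come from [10]; see also [3]. Lemma 2 is standard (cf. [10, Proposition 3.1]), as is the lifting of initial values at the end of Lemma 3 (cf. [13, §2.1]). Splitting data into a regular part and a small part, cutting off a nonlinearity, and arguing by continuity are common devices. A different cut-off is used for stochastic quasilinear equations in [1].

## 2. The linear problem

Write $E=E_\mu(\infty)$, with norm $\|\cdot\|$. For scalar or $X_0$-valued functions on $\mathbb R_+$, write $\|f\|_p$ for the $L_p$-norm and $\|f\|_{p,\mu}=\|t^{1-\mu}f\|_p$. Let $\mathbf 1_\tau$ be the indicator function of $(0,\tau)$. A product $\mathbf 1_\tau f$ is understood to be zero outside $(0,\tau)$. Put $Jf(t)=\int_0^tf(s)\,ds$.

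Since $\mu>1/p$, Hölder's inequality gives
$$
E_\mu(\tau)\hookrightarrow W^1_1(0,\tau;X_0)\cap L_1(0,\tau;X_1)\qquad(\tau<\infty).
$$
In particular, point values in $X_0$ are well defined.

Besides the open mapping theorem and Banach's fixed point theorem, we use two classical facts. Neither involves an operator or an equation.

*Hardy's inequality* [11, Lemma 3.4.5] states that
$$
\|t^{-\mu}Jf\|_p\le(\mu-1/p)^{-1}\|f\|_{p,\mu}.
$$

*The trace method* is one of the standard equivalent definitions of real interpolation spaces ([14, §1.8], [6, Theorem L.2.3]). It says that $X_{\gamma,\mu}=\{u(0):u\in E\}$, with equivalent norm
$$
|x|_\gamma=\inf\{\|u\|:u\in E,\ u(0)=x\}. \tag{2}
$$
Theorem 1 is unaffected by passing to equivalent norms, so we use (2) throughout.

**Lemma 2.** *Every $u\in E$ is continuous from $[0,\infty)$ to $X_{\gamma,\mu}$, and $|u(s)|_\gamma\le\|u\|$ for all $s\ge0$. The space $X_1$ is dense in $X_{\gamma,\mu}$.*

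*Proof.* The weight $t^{1-\mu}$ is nondecreasing, so the translations $g\mapsto g(s+\cdot)$, $s\ge0$, have norm at most $1$ on $L_{p,\mu}(\mathbb R_+;X_j)$, $j=0,1$. They are strongly continuous in $s$, by density of continuous functions with compact support. Thus $s\mapsto u(s+\cdot)$ is continuous into $E$ and bounded by $\|u\|$. Taking the trace at $0$ and using (2) proves the first assertion. For the second, $u(s)\in X_1$ for almost every $s$, and $u(s)\to u(0)$ in $X_{\gamma,\mu}$ as $s\to0$. ∎

The next lemma is the linear theorem of Prüss and Simonett [10], in the form we need.

**Lemma 3.** *Let $A_0$ have maximal $L_p$-regularity, and put $Lu=\dot u+A_0u$. There are a linear map $S:X_{\gamma,\mu}\times L_{p,\mu}(\mathbb R_+;X_0)\to E$ and a constant $M\ge1$ such that*
$$
\|S(x,f)\|\le M\big(|x|_\gamma+\|f\|_{p,\mu}\big), \tag{3}
$$
*and such that, for each $0<\tau<\infty$, the restriction of $S(x,f)$ to $[0,\tau]$ is the unique $u\in E_\mu(\tau)$ with $u(0)=x$ and $Lu=f$ on $(0,\tau)$.*

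*Proof.* **The unweighted estimate.** Let $R:L_p(\mathbb R_+;X_0)\to E_1(\infty)$ be the solution operator for zero initial value. It is bounded by the open mapping theorem. Let $K$ be its norm.

If $f=0$ on $(0,\tau)$, then $Rf=0$ there: by uniqueness, $Rf$ is the function $R[f(\tau+\cdot)]$ shifted to the right by $\tau$ and extended by zero. Any $u\in E_1(\tau)$ with $u(0)=0$ extends to an element of $E_1(\infty)$, by reflection about $\tau$ and by zero beyond $2\tau$. Hence $u=R(\mathbf 1_\tau Lu)$ on $[0,\tau]$, and
$$
\|u\|_{E_1(\tau)}\le K\|Lu\|_{L_p(0,\tau;X_0)}
\qquad(u\in E_1(\tau),\ u(0)=0). \tag{4}
$$

**Apply (4) to $Ju$.** Let $u\in E_\mu(\tau)$ with $u(0)=0$, and let $f=Lu$. Then $Ju$ lies in $C^1([0,\tau];X_0)\cap C([0,\tau];X_1)\subset E_1(\tau)$, and $LJu=Jf$. The derivative of $Ju$ is $u$, so (4) gives
$$
\int_0^\tau|u|_0^p\,dt\le K^p\int_0^\tau|Jf|_0^p\,dt. \tag{5}
$$
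Taking $f=0$ proves the uniqueness assertion.

Now let $f\in C_c((0,\infty);X_0)$ and $u=Rf$. Then (5) holds for every $\tau$. Multiply it by $\mu p\,\tau^{-\mu p-1}$ and integrate over $\tau>0$. Tonelli's theorem and Hardy's inequality give
$$
\|t^{-\mu}u\|_p\le K\|t^{-\mu}Jf\|_p\le\frac{K}{\mu-1/p}\,\|f\|_{p,\mu}. \tag{6}
$$

**Apply (4) to $w=t^{1-\mu}u$.** Since $u=Rf$ vanishes near $0$, we have $w(0)=0$ and $w\in E_1(\tau)$ for all finite $\tau$. With $h=(1-\mu)t^{-\mu}u$,
$$
\dot w=t^{1-\mu}\dot u+h,\qquad Lw=t^{1-\mu}f+h.
$$
Letting $\tau\to\infty$ in (4) and then using (6), we obtain
$$
\|u\|\le\|w\|_{E_1(\infty)}+\|h\|_p
\le K\|f\|_{p,\mu}+(K+1)\|h\|_p
\le K_\mu\|f\|_{p,\mu},
$$
where $K_\mu=K+K(K+1)(1-\mu)/(\mu-1/p)$. By density, there is a bounded operator $R_\mu:L_{p,\mu}(\mathbb R_+;X_0)\to E$, of norm at most $K_\mu$, with $LR_\mu f=f$ and $(R_\mu f)(0)=0$.

**Initial values.** Given $x$, take any $e\in E$ with $e(0)=x$, and put
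$$
S(x,f)=e+R_\mu(f-Le).
$$
This function solves the problem. By uniqueness, it is independent of $e$ and linear in $(x,f)$. Taking the infimum over $e$ gives (3) with $M=1+K_\mu\max\{1,\|A_0\|_{\mathcal B(X_1,X_0)}\}$. ∎

## 3. Proof of Theorem 1

**Set-up.** Let $L$, $S$ and $M$ be given by Lemma 3 for $A_0=A(u_0)$. Let $\ell$ be a Lipschitz constant for $A$ and $F$ on a neighbourhood of $u_0$ in $V$. Choose $r>0$ so that this neighbourhood contains $\bar B(u_0,2r)$ and $8M\ell r\le1$. Put
$$
\varepsilon=\frac r{8M}.
$$
By Lemma 2 there is $z\in X_1$ with $|z-u_0|_\gamma\le\varepsilon$. The substitution $u=z+v$ turns (1) into
$$
Lv=G(v),\quad v(0)=x-z,\qquad\text{where }G(v)=F(z+v)-A(z+v)(z+v)+A_0v. \tag{7}
$$
If $\tau<\infty$ and $z+v\in E_\mu(\tau)\cap C([0,\tau];V)$, then $A(z+v)$ and $F(z+v)$ are continuous on $[0,\tau]$, so $G(v)\in L_{p,\mu}(0,\tau;X_0)$.

Since $\|\mathbf 1_T\|_{p,\mu}\le T^{1-\mu+1/p}$, we can fix $T>0$ with
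$$
\|\mathbf 1_T\|_{p,\mu}\,\big(1+|z|_1+|G(0)|_0\big)\le\varepsilon. \tag{8}
$$

Let $\mathbb B=\{v\in E:\|v\|\le r\}$. By Lemma 2, every $v\in\mathbb B$ satisfies $|z+v(t)-u_0|_\gamma\le2r$ for all $t\ge0$. For $x\in\bar B(u_0,\varepsilon)$ and $0<\tau\le T$ we may therefore define
$$
\Phi_{x,\tau}:\mathbb B\to E,\qquad
\Phi_{x,\tau}(v)=S\big(x-z,\mathbf 1_\tau G(v)\big).
$$

**The estimate.** For $v,w\in\mathbb B$,
$$
\begin{aligned}
G(v)-G(w)={}&[A_0-A(z+v)](v-w)+[F(z+v)-F(z+w)]\\
&+[A(z+w)-A(z+v)](z+w).
\end{aligned}
$$
Since $|v(t)-w(t)|_\gamma\le\|v-w\|$, it follows that, almost everywhere,
$$
|G(v)-G(w)|_0\le2\ell r\,|v-w|_1+\ell\,(1+|z|_1+|w|_1)\,\|v-w\|.
$$
Take the $L_{p,\mu}$-norm over $(0,\tau)$ and use (8):
$$
\|\mathbf 1_\tau(G(v)-G(w))\|_{p,\mu}
\le\ell\,(2r+\varepsilon+r)\,\|v-w\|\le\frac1{2M}\|v-w\|.
$$
By (3), for all $x,y\in\bar B(u_0,\varepsilon)$,
$$
\|\Phi_{x,\tau}(v)-\Phi_{y,\tau}(w)\|\le M|x-y|_\gamma+\tfrac12\|v-w\|. \tag{9}
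$$
Also $\|\Phi_{x,\tau}(0)\|\le M(2\varepsilon+\varepsilon)=3r/8$, by (3) and (8). Taking $y=x$ and $w=0$ in (9) therefore gives
$$
\|\Phi_{x,\tau}(v)\|\le 7r/8\qquad(v\in\mathbb B). \tag{10}
$$

**Existence and Lipschitz dependence.** By (9) and (10), $\Phi_{x,T}$ is a strict contraction of $\mathbb B$ into itself. Let $v_x$ be its unique fixed point. It satisfies (7) on $(0,T)$, so $u(\cdot,x)=z+v_x$ is a solution of (1) on $[0,T]$. Applying (9) to $v_x$ and $v_y$ gives
$$
\|u(\cdot,x)-u(\cdot,y)\|_{E_\mu(T)}\le\|v_x-v_y\|\le2M|x-y|_\gamma.
$$

**Uniqueness.** Let $u$ be any solution of (1) on $[0,T]$, with $x\in\bar B(u_0,\varepsilon)$. Put
$$
w_\tau=S\big(x-z,\mathbf 1_\tau G(u-z)\big),\qquad0\le\tau\le T.
$$
By (3) and dominated convergence, $\tau\mapsto w_\tau$ is a continuous path in $E$, and $\|w_0\|\le2M\varepsilon<r$.

For $\tau>0$, the uniqueness in Lemma 3 shows that $w_\tau=u-z$ on $[0,\tau]$. Consequently, whenever $w_\tau\in\mathbb B$, we have $w_\tau=\Phi_{x,\tau}(w_\tau)$, and then $\|w_\tau\|\le7r/8$ by (10).

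The continuous function $\tau\mapsto\|w_\tau\|$ thus starts below $r$ and never equals $r$. So $w_T$ lies in $\mathbb B$ and is a fixed point of $\Phi_{x,T}$. Hence $w_T=v_x$, and $u=z+v_x$ on $[0,T]$. ∎

**The constants.** The proof gives $c=2M$ and $\varepsilon=r/(8M)$. It works for every $T>0$ with
$$
T^{1-\mu+1/p}\le\frac{\varepsilon}{1+|z|_1+|F(z)-A(z)z|_0},
$$
where $z$ is any point of $X_1\cap\bar B(u_0,\varepsilon)$. In particular, $T$ may be decreased without changing $\varepsilon$ or $c$.

## 4. Global existence and compact orbits

For completeness, we recover the principal application of Theorem 1 in [7]. This section follows the arguments of [7, §3] and [8, Corollary 2.2], and no novelty is claimed for it.

**Corollary 4.** *Suppose that $A(y)$ has maximal $L_p$-regularity for every $y\in V$. Then each $u_0\in V$ has a unique maximal solution $u$, defined on an interval $[0,t^+)$.*

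*If its orbit lies in a compact subset $C$ of $V$, then $t^+=\infty$, and $\{u(t):t\ge\delta\}$ is relatively compact in $X_{\gamma,1}$ for every $\delta>0$. If also $u_0\in X_{\gamma,1}$, one may take $\delta=0$.*

The hypotheses of [7, Theorem 3.1] are that $X_{\gamma,1}$ embeds compactly in $X_{\gamma,\mu}$, that $u$ is bounded in $X_{\gamma,1}$ on some interval $[\tau,t^+)$, and that $u$ keeps a positive distance from $\partial V$. Under them, the closure of the orbit in $X_{\gamma,\mu}$ is such a set $C$. As in [7, Remark 2.3], maximal regularity on a bounded interval also suffices: in each application of Theorem 1, add a large multiple of $u$ to both sides of (1).

*Proof.* Left translates of solutions are solutions. Two solutions with the same initial value agree on their common interval, since otherwise Theorem 1 gives a contradiction at the last time up to which they agree. The union of all solutions starting at $u_0$ is therefore the unique maximal solution.

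Solutions can be glued along an overlap. Let $u$ be a solution on $[0,b]$, let $0\le s<b<s+T$, and let $\tilde u$ be a solution on $[0,T]$ with $\tilde u(0)=u(s)$. Then $u$ and $\tilde u(\cdot-s)$ agree on $[s,b]$. Together they form a solution on $[0,s+T]$, because $t^{1-\mu}$ and $(t-s)^{1-\mu}$ are comparable on $[b,s+T]$. Applying Theorem 1 at $u(b)$ and taking $s$ close to $b$ shows that the maximal interval is half-open.

Now cover $C$ by the interiors of finitely many balls from Theorem 1. For every sufficiently small $T>0$, the map $x\mapsto u(\cdot,x)$ is then defined and continuous from $C$ to $E_\mu(T)$. Gluing gives $t^+\ge s+T$ for every $s<t^+$, so $t^+=\infty$.

The evaluation $v\mapsto v(T)$ is bounded from $E_\mu(T)$ to $X_{\gamma,1}$. Indeed, $v(T)$ is the trace at $0$ of the function equal to $(1-2t/T)\,v(T-t)$ for $t\le T/2$ and to zero afterwards, whose norm in $E_1(\infty)$ is bounded by a multiple of $\|v\|_{E_\mu(T)}$. Hence
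$$
\{u(t):t\ge T\}\subset\{u(T,x):x\in C\},
$$
and the set on the right is compact in $X_{\gamma,1}$. We may take $T\le\delta$.

Finally, let $u_0\in X_{\gamma,1}$. Apply Theorem 1 with $\mu=1$ on $V\cap X_{\gamma,1}$. The resulting solution also belongs to the weighted class, so it equals $u$. Thus $u$ is continuous into $X_{\gamma,1}$ on an initial compact interval, which gives the case $\delta=0$. ∎

## References

1. A. Agresti, M. Veraar, *Nonlinear parabolic stochastic evolution equations in critical spaces. Part I. Stochastic maximal regularity and local existence*, arXiv:2001.00512.
2. H. Amann, *Quasilinear parabolic problems via maximal regularity*, Adv. Differential Equations 10 (2005), 1081–1110.
3. P. Auscher, A. Axelsson, *Remarks on maximal regularity*, arXiv:0912.4482.
4. R. Chill, S. Król, *Weighted inequalities for singular integral operators on the half-line*, arXiv:1410.3457.
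5. Ph. Clément, S. Li, *Abstract parabolic quasilinear equations and application to a groundwater flow problem*, Adv. Math. Sci. Appl. 3 (1993/94), 17–32.
6. T. Hytönen, J. van Neerven, M. Veraar, L. Weis, *Analysis in Banach Spaces, Volume III*, Springer, 2023.
7. M. Köhne, J. Prüss, M. Wilke, *On quasilinear parabolic evolution equations in weighted $L_p$-spaces*, J. Evol. Equ. 10 (2010), 443–463; arXiv:0909.1480.
8. J. LeCrone, J. Prüss, M. Wilke, *On quasilinear parabolic evolution equations in weighted $L_p$-spaces II*, J. Evol. Equ. 14 (2014), 509–533; arXiv:1310.4339.
9. J. Prüss, *Maximal regularity for evolution equations in $L_p$-spaces*, Conf. Semin. Mat. Univ. Bari 285 (2002), 1–39.
10. J. Prüss, G. Simonett, *Maximal regularity for evolution equations in weighted $L_p$-spaces*, Arch. Math. 82 (2004), 415–431.
11. J. Prüss, G. Simonett, *Moving Interfaces and Quasilinear Parabolic Evolution Equations*, Monographs in Mathematics 105, Birkhäuser, 2016.
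12. J. Prüss, G. Simonett, M. Wilke, *Critical spaces for quasilinear parabolic evolution equations and applications*, J. Differential Equations 264 (2018), 2028–2074.
13. E. Theewis, M. Veraar, *Maximal regularity for evolution equations with critical singular perturbations*, arXiv:2602.00895.
14. H. Triebel, *Interpolation Theory, Function Spaces, Differential Operators*, North-Holland, 1978.
15. M. Wilke, *Linear and quasilinear evolution equations in the context of weighted $L_p$-spaces*, arXiv:2309.06024.
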